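# Identification and efficient estimation of survival from capture–recapture data with unrestricted heterogeneity

Claude

*Autonomous unpublished manuscript*

## Abstract

Survival and growth rates of wild populations are commonly estimated from capture–recapture data. Animals differ in catchability and longevity, and existing open-population models describe these differences by finite mixtures or parametric random effects. Abundance is known to be unidentifiable without such distributional assumptions. We settle the corresponding question for demographic rates under the standard logit-additive capture model. With no restriction on the joint law of catchability, arrival and death, we show that the survival of animals caught at least twice is identified, and we give sharp bounds for the remaining animals. We construct a semiparametrically efficient estimator and prove that its empirical likelihood (EL) ratio has a chi-square limit. In the Jolly–Seber model with an unspecified catchability distribution, four occasions identify all survival and growth rates if and only if that distribution is nondegenerate. Finally, we characterize all capture models that identify survival under unrestricted heterogeneity. The logit link qualifies, whereas the probit and complementary log-log links do not.

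## 1 Introduction

Decisions in conservation and wildlife management depend on how long animals live and whether populations are growing. Deaths are rarely observed, so these quantities are inferred from repeated captures of marked animals. The models of Cormack (1964), Jolly (1965) and Seber (1965), and their descendants (Lebreton et al., 1992; Pradel, 1996), separate death from nondetection by assuming that animals with the same recorded characteristics are equally catchable.

The bias caused by unequal catchability has been studied at least since Carothers (1973, 1979). One remedy is to add secondary sampling occasions (Pollock, 1982). With ordinary data, the usual remedies are finite mixtures (Pledger et al., 2003, 2010) and normal random effects (Royle, 2008; Gimenez and Choquet, 2010). See Gimenez et al. (2018) for a review and Brown et al. (2026) for recent work on population registers.

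For abundance, the choice of mixing distribution cannot be left to the data. Huggins (2001) and Link (2003) showed that populations of very different sizes can produce the same distribution of observed histories, and Link illustrated the problem in open as well as closed populations. Positive results concern restricted families (Holzmann et al., 2006) or lower bounds (Chao, 1987; Farcomeni and Tardella, 2012).

To our knowledge, it has remained unknown whether survival and growth suffer from the same defect. The concern is natural: an animal that is not seen again may be dead or merely hard to catch, and the two traits may be dependent. In this paper we answer the question.

First, under logit-additive capture probabilities, we identify the joint law of capture history and residence period for animals caught at least twice. We also determine the sharp identified set for animals caught once or never. Second, we give an efficient estimator and an EL ratio confidence interval, neither of which requires a mixing distribution to be fitted. Third, we determine exactly when all rates of the heterogeneous Jolly–Seber model are identified. The familiar confounding of its terminal parameters occurs only when heterogeneity is absent. Fourth, we find a necessary and sufficient condition on the capture model for survival to be identified.

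Several ingredients have precedents.

- Manly and Parr (1968) estimated capture probabilities from occasions between the first and last capture. Pradel et al. (1997) set first captures aside to remove transients.
- Conditioning on the total count is standard for the Rasch model (Andersen, 1970; Lindsay et al., 1991). It has been used for closed populations (Darroch et al., 1993; Agresti, 1994) and fossil ranges (Strauss and Sadler, 1989).
- Moment problems were applied to logit mixtures by Cressie and Holland (1983), Dobronyi et al. (2021) and Davezies et al. (2021).
- Our converse is in the spirit of Chamberlain (2010) and uses a projection argument as in Bonhomme (2012).

Section 2 treats identification and inference under unrestricted heterogeneity. Section 3 considers the Jolly–Seber model and Section 4 general capture models. Section 5 gives an exact numerical illustration, and Section 6 a discussion. Proofs are collected in the Supporting Information after the references.

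## 2 Semiparametric inference under logit-additive capture models

### 2.1 Model and data

A population is sampled on $T\ge4$ occasions. A generic animal is present on occasions $A,\dots,D$, where $1\le A\le D\le T$, and has latent catchability $\theta\in(0,\infty)$. Its covariates $X=(X_1,\dots,X_T)$ are known in full if it is ever caught. Given $(X,\theta,A,D)$, its capture indicators $Y=(Y_1,\dots,Y_T)$ are independent with

$$
\mathrm{pr}(Y_t=1\mid X,\theta,A,D)=I(A\le t\le D)\,\frac{\theta w_t}{1+\theta w_t}. \tag{1}
$$

Here $w_t=\exp(\beta^\top X_t)$ for $1<t<T$, while $w_1$ and $w_T$ are unknown positive functions of $X$. The law $Q$ of $(X,\theta,A,D)$ is unrestricted. Frailty, senescence and transience are therefore allowed, with any dependence on catchability.

The *time-effects model* is the case where $X$ consists of occasion indicators, so that $w_2=1$ and the other $w_t$ are free constants.

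The population consists of an unknown number $N$ of independent copies of this animal. We observe $(X,Y)$ for the $n$ animals with $Y\ne0$. Write $\mathrm{pr}^*$ and $E^*$ for probability and expectation given $Y\ne0$. As in Link (2003), a quantity is *identified* if it is determined by the law of $(X,Y)$ under $\mathrm{pr}^*$.

For a history $y\neq0$, let $f$, $l$ and $k$ be its first capture, last capture and number of captures. Let $F,L,K$ be the corresponding random variables, and put $S=(X,F,L,K)$. With $w^y=\prod_tw_t^{y_t}$, model (1) gives

$$
\mathrm{pr}(Y=y\mid X,\theta,A,D)=I(A\le f,\ D\ge l)\,\frac{w^y\theta^k}{\prod_{t=A}^D(1+\theta w_t)}. \tag{2}
$$

Let $\mathcal C(f,l,k)$ be the class of histories with the given $(f,l,k)$, and let $c(f,l,k)=\sum_{y\in\mathcal C(f,l,k)}w^y$. By (2), the conditional probability of $y$ given $S$ is

$$
q(y\mid S;\beta)=w^y/c(f,l,k). \tag{3}
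$$

This does not involve $Q$, $w_1$ or $w_T$. We use two conditions.

**(C1)** $X$ is bounded. If, for each $t=2,\dots,T-2$, we have $v^\top(X_{t+1}-X_t)=0$ almost surely on $\{A<t,\ D>t+1\}$, then $v=0$.

**(C2)** For almost every $x$ and all $a\le d$, $\mathrm{pr}(A=a,D=d\mid X=x)>0$, and the law of $\theta$ given $(x,a,d)$ has at least $d-a+1$ support points.

In the time-effects model, (C1) says that each block of four consecutive occasions is spanned by some animals. Condition (C2) is used only for sharpness and efficiency.

### 2.2 Identification

The idea is to compare a history with those that have the same number of captures but a wider span. Animals with the wider histories are known to have been present throughout that span.

**Theorem 1.** *Under (C1), $\beta$ is identified. Let $y$ have $k\ge2$ captures, let $2\le a\le T$ and $1\le d\le T-1$, and put $f'=\min(a,f)$ and $l'=\max(d,l)$. Then*

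$$
\mathrm{pr}^*(Y=y,\ A\le a,\ D\ge d\mid X)=\frac{w^y}{c(f',l',k)}\,\mathrm{pr}^*(F=f',\ L=l',\ K=k\mid X), \tag{4}
$$

*and the ratio on the right does not involve $w_1$ or $w_T$. Hence the law of $\{X,Y,\max(A,2),\min(D,T-1)\}$ given $K\ge2$ is identified.*

A basic example is the survival rate of recaptured animals,

$$
\psi_t=\mathrm{pr}(D>t\mid F<t,\ Y_t=1). \tag{5}
$$

If survival from $t$ to $t+1$ is common to all animals, $\psi_t$ is that common probability. For fixed $t$, define

$$
\pi_{ij}=\mathrm{pr}^*(F<t,\ Y_t=i,\ Y_{t+1}=j),\qquad
\pi^+_{ij}=\mathrm{pr}^*(F<t,\ Y_t=i,\ Y_{t+1}=j,\ L>t+1).
$$

In the time-effects model, under (C1) and for $2\le t\le T-2$,

$$
\frac{w_t}{w_{t+1}}=\frac{\pi_{10}^+}{\pi_{01}^+},\qquad
\psi_t=\frac{\pi_{11}+\pi_{01}\,\pi_{10}^+/\pi_{01}^+}{\pi_{11}+\pi_{10}}. \tag{6}
$$

We next show that the restriction to $K\ge2$ cannot be removed, even if every $w_t$ is known. In the time-effects model, put $r=d-a+1$ and

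$$
m_k(a,d)=\frac1{\mathrm{pr}(Y\ne0)}\,E\left\{\frac{\theta^kI(A=a,D=d)}{\prod_{t=a}^d(1+\theta w_t)}\right\},\qquad 0\le k\le r.
$$

For $y$ supported in $[a,d]$, the product $w^ym_k(a,d)$ is the frequency of animals with history $y$ and residence $[a,d]$, relative to the captured animals. Thus $m_0$ and $m_1$ describe the animals caught never and once. Define the Hankel matrices

$$
H_j(a,d)=\{m_{u+v+j}(a,d)\}_{0\le u,v\le\lfloor(r-j)/2\rfloor},\qquad j=0,1.
$$

**Theorem 2.** *In the time-effects model, suppose that $w$ is known and (C2) holds. Every $m_k(a,d)$ with $k\ge2$ is identified. The closure of the identified set of $\{m_0(a,d),m_1(a,d)\}_{a\le d}$ is given by*

$$
w_t\sum_{a\le t\le d}m_1(a,d)=\mathrm{pr}^*(F=L=t)\quad(1\le t\le T),\qquad H_0(a,d)\succeq0,\quad H_1(a,d)\succeq0. \tag{7}
$$

*In particular, without changing the observed law, the values $m_1(a,d)$ with $a<d$ can be varied freely near the truth, and each $m_0(a,d)$ can be increased without bound.*

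Expected abundance on each occasion, relative to the expected number captured, is linear in these arrays. For known $w$, its sharp lower bound is therefore the value of a semidefinite program, and it has no finite upper bound.

### 2.3 Survival estimation

Consider functions of the form

$$
g=g^{0}(X,Y)+\sum_{a=2}^T\sum_{d=1}^{T-1}g^{ad}(X,Y)\,I(A\le a,\ D\ge d), \tag{8}
$$

where the coefficients are bounded and $g^{ad}$ vanishes on histories with fewer than two captures. For $S=(x,f,l,k)$, define

$$
h(S;\beta)=\frac1{c(f,l,k)}\left\{\sum_{y\in\mathcal C(f,l,k)}g^{0}(x,y)w^y+\sum_{a,d}\ \sum_{y\in\mathcal C_{ad}(f,l,k)}g^{ad}(x,y)w^y\right\}.
$$

Here $\mathcal C_{ad}(f,l,k)$ contains the histories $y$ with $k$ captures, $\min\{a,f(y)\}=f$ and $\max\{d,l(y)\}=l$. Summing (3) and (4) gives $E^*g=E^*h(S;\beta)$.

Our target is $\psi=E^*g_1/E^*g_2$, where $g_1,g_2$ have the form (8) and $E^*g_2>0$. This covers (5) for $2\le t\le T-2$, as well as survival over longer periods and the arrival times of recaptured animals. Let $h_1,h_2$ correspond to $g_1,g_2$, and set

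$$
e(S;\beta,\psi)=h_1(S;\beta)-\psi h_2(S;\beta).
$$

We combine (3) with an EL (Owen, 1988) for the law of $S$. Such combinations were studied by Qin (2000) and, for closed populations, by Liu et al. (2017, 2022). Indexing the captured animals by $i$, the log-EL is

$$
\ell(\beta,\psi)=\sum_{i=1}^n\log q(Y^{(i)}\mid S_i;\beta)+\max_{\omega}\sum_{i=1}^n\log(n\omega_i),
$$

where $\omega_i\ge0$, $\sum_i\omega_i=1$ and $\sum_i\omega_ie(S_i;\beta,\psi)=0$.

The first sum is concave in $\beta$. Denote its maximizer by $\hat\beta$. The second sum is at most zero, with equality at $\omega_i=1/n$. The maximum EL estimator and the EL ratio are therefore

$$
\hat\psi=\frac{\sum_ih_1(S_i;\hat\beta)}{\sum_ih_2(S_i;\hat\beta)},\qquad
R(\psi)=2\Big\{\ell(\hat\beta,\hat\psi)-\sup_\beta\ell(\beta,\psi)\Big\}.
$$

### 2.4 Asymptotic property

At the true value $(\beta_0,\psi_0)$, let

$$
U=\partial_\beta\log q(Y\mid S;\beta),\qquad V=E^*(UU^\top),\qquad B=E^*(\partial_\beta e),\qquad \tau^2=E^*(e^2).
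$$

**Theorem 3.** *Suppose that (C1) holds and $\tau^2>0$. As $N\to\infty$:*

*(a) $\sqrt n(\hat\psi-\psi_0)\to \mathrm N(0,\sigma^2)$ in distribution, where $\sigma^2=(\tau^2+B^\top V^{-1}B)/(E^*h_2)^2$;*

*(b) $R(\psi_0)\to\chi^2_1$ in distribution;*

*(c) if (C2) also holds, $\hat\psi$ is regular and attains the semiparametric efficiency bound for sampling from $\mathrm{pr}^*$.*

Comparing $R(\psi)$ with a $\chi_1^2$ quantile thus gives an asymptotically valid confidence set. Parts (a) and (b) apply equally to homogeneous populations, finite mixtures and continuous mixtures.

For the target (5), $\tau^2>0$ whenever $\psi_t>0$, because $e=-\psi_t$ on the class $\mathcal C(t-1,t,2)$.

## 3 Application to the Jolly–Seber model

When catchability is independent of life history, the rates of the whole population can be recovered. In the time-effects model, let $\theta$ be independent of $(A,D)$ with unspecified law $G$, and let

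$$
\mathrm{pr}(A=a,D=d)=\alpha_a\,\phi_a\cdots\phi_{d-1}(1-\phi_d). \tag{9}
$$

The entry probabilities $\alpha_a$ are positive and sum to one. The survival probabilities satisfy $0<\phi_t<1$ for $t<T$, and $\phi_T=0$. The growth rates are

$$
\lambda_t=\frac{\mathrm{pr}(A\le t+1\le D)}{\mathrm{pr}(A\le t\le D)},\qquad 1\le t\le T-1.
$$

**Theorem 4.** *In this model, with $T\ge4$ and $w$ unknown:*

*(a) for every $G$, the rates $\phi_t$ and $\lambda_t$ are identified for $2\le t\le T-2$;*

*(b) $(\alpha,\phi,w)$, and hence every $\phi_t$ and $\lambda_t$, is identified if $G$ is not a point mass, whereas $\phi_{T-1}$ is not identified if $G$ is a point mass;*

*(c) if $G$ has more than $T/2$ support points, maximizing $\prod_i\mathrm{pr}^*(Y^{(i)})$ over $(\alpha,\phi,w)$ and all $G$ gives a $\sqrt n$-consistent, asymptotically normal and efficient estimator of $(\alpha,\phi,w)$. The likelihood ratio statistic for any one $\phi_t$ or $\lambda_t$, $t<T$, has a $\chi_1^2$ limit.*

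## 4 Extension to general capture models

We now ask how much of (1) is needed. Let $\mathcal P\subset(0,1)^T$ be any known Borel set. Each animal has a vector $p\in\mathcal P$ and, while present, is caught independently with probabilities $p_t$. There are no covariates, and the law of $(p,A,D)$ is unrestricted.

**Theorem 5.** *(a) Fix $2\le t\le T-1$. Suppose that there are constants $u,v$ such that*

$$
1/p_{t+1}=u/p_t+v\qquad\text{for all }p\in\mathcal P. \tag{10}
$$

*Then $\psi_t$ is identified at every law at which it is defined. If no such constants exist, $\psi_t$ is unidentified at every law with full support in $\mathcal P\times\{(a,d):a\le d\}$.*

*(b) Fix $2\le t\le T-2$ with $\mathrm{pr}(A<t,\ D>t+1)>0$. Suppose that the odds ratio*

$$
\varrho=\frac{p_t(1-p_{t+1})}{(1-p_t)p_{t+1}}
$$

*lies almost surely in $[\varrho_0,\Gamma\varrho_0]$ for some $\varrho_0>0$. Then the expression for survival in (6) lies in $[\psi_t/\Gamma,\ \Gamma\psi_t]$.*

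Condition (10) holds for the logit-additive model and for the multiplicative model $p_t=\theta w_t$, each with given time effects.

Now let $p_t=\Lambda(\xi+b_t)$ with $\xi\in\mathbb R$, where $\Lambda$ is an increasing bijection from $\mathbb R$ to $(0,1)$. Letting $\xi\to\infty$ in (10) gives $u+v=1$. So (10) says that

$$
\operatorname{logit}\Lambda(s+\Delta)-\operatorname{logit}\Lambda(s),\qquad \Delta=b_{t+1}-b_t,
$$

is constant in $s$. By continuity, this holds for every $\Delta$ exactly when $\operatorname{logit}\Lambda$ is affine. For the probit and complementary log-log links, the difference is unbounded whenever $\Delta\ne0$. Identification then fails even with known time effects.

Part (b) shows that (6) is stable. Its error is controlled by individual variation in the *change* of capture odds between two occasions, however much the odds themselves vary.

## 5 Numerical illustration

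The following values are population calculations, free of sampling error. Take $T=4$ and $A=1$, with two equally frequent types whose capture probabilities are $0.2$ and $0.8$ on every occasion.

Suppose first that no animal dies. The classical Jolly–Seber estimates of the number of marked animals on occasions 2 and 3, divided by $N$, converge to $0.4657$ and $0.5753$. The classical estimate of $\phi_2$ therefore converges to

$$
0.5753/(0.4657-0.34+0.5)=0.919,
$$

which reports 8% mortality where there is none. Formula (6) gives $(0.26+0.08)/0.34=1$.

Suppose next that the two types survive each interval with probabilities $0.9$ and $0.5$, respectively. Formula (6) gives $(0.06724+0.02896)/0.178=0.540$, the true survival rate of recaptured animals. The rate among all animals alive on occasion 2 is $0.757$. The distinction between these targets matters when survival and catchability are dependent.

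## 6 Discussion

Under logit-additive capture, the nonidentifiability of abundance does not extend to the survival of recaptured animals. If catchability is independent of life history as in Section 3, it does not extend to the survival and growth rates of the population either. Under unrestricted dependence, Theorem 2 shows what an assumed mixing distribution supplies in place of data: the fate of animals caught at most once.

As usual, death is not distinguished from permanent emigration. Our results take $T$ fixed and captures conditionally independent, so they do not cover short-term trap response. The limit in Theorem 4(c) is pointwise, and the terminal parameters will be poorly determined when $G$ is nearly degenerate. Finite-sample performance remains to be studied.

## Supporting Information

### S1 Two classical results

**Fact 1** (truncated Stieltjes problem; Curto and Fialkow, 1991). If the matrices $(s_{u+v+j})_{0\le u,v\le\lfloor(r-j)/2\rfloor}$, $j=0,1$, are positive definite, then $s_0,\dots,s_r$ are the moments of a measure on $[0,\infty)$.

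The measure can be taken finitely supported in $(0,\infty)$. Indeed, positive definiteness is an open condition, so the vector is interior to the moment cone. That cone has the same closure, and hence the same interior, as the convex cone generated by atoms in $(0,\infty)$.

Conversely, both matrices are positive semidefinite for any measure on $(0,\infty)$. They are positive definite if it has more than $r/2$ support points.

**Fact 2** (regular multinomial models; Birch, 1964; van der Vaart, 1998, Chapter 16). Let the cell probabilities $P_\eta$ be positive and smooth near an interior parameter point $\eta_0$, with Jacobian of full column rank. Suppose that $P_\eta\to P_{\eta_0}$ implies $\eta\to\eta_0$. Then the maximum likelihood estimator is asymptotically normal and efficient. The likelihood ratio statistic for a smooth scalar function with nonzero gradient has a $\chi^2_1$ limit.

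### S2 Proof of Theorem 1

For $2\le t\le T-2$, the class $\mathcal C(t-1,t+2,3)$ contains two histories. Given $X=x$, both have positive probability whenever $\mathrm{pr}(A<t,D>t+1\mid x)>0$. By (3), their probability ratio is $\exp\{\beta^\top(x_t-x_{t+1})\}$. If $\beta'$ gives the same observed law, $v=\beta'-\beta$ therefore satisfies the premise of (C1), and $\beta'=\beta$.

For $a\le d$ and $1\le k\le d-a+1$, define

$$
M_k(a,d)=E\left\{\frac{\theta^kI(A\le a,\ D\ge d)}{\prod_{t=A}^D(1+\theta w_t)}\ \middle|\ X\right\}.
$$

By (2),

$$
\mathrm{pr}(Y=y,\ A\le a,\ D\ge d\mid X)=w^yM_k(f',l')
$$

and

$$
\mathrm{pr}(F=f',\ L=l',\ K=k\mid X)=c(f',l',k)\,M_k(f',l').
$$

Since $2\le k\le l'-f'+1$, the class $\mathcal C(f',l',k)$ is nonempty and $c(f',l',k)>0$. Eliminating $M_k$ and dividing by $\mathrm{pr}(Y\ne0\mid X)$ gives (4).

Because $a\ge2$, we have $f'=1$ exactly when $y_1=1$. Thus $w_1$ is either a factor of both $w^y$ and $c(f',l',k)$ or absent from both. The same holds for $w_T$ because $d\le T-1$.

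Finally, the events $\{A\le a,D\ge d\}$ in the stated range determine the law of $\{\max(A,2),\min(D,T-1)\}$. ∎

Formula (6) is the case $\Gamma=1$ of the proof of Theorem 5(b) below.

### S3 Proof of Theorem 2

For $2\le k\le l-f+1$, (2) gives

$$
\frac{\mathrm{pr}^*(F=f,L=l,K=k)}{c(f,l,k)}=\sum_{a\le f,\ d\ge l}m_k(a,d).
$$

Differencing in $f$ and $l$ recovers each $m_k(a,d)$ with $k\ge2$. For $k=1$, (2) gives the equations in (7). The $m_k(a,d)$ are moments of a measure on $(0,\infty)$, so the matrix inequalities are also necessary.

Take a solution of (7) with all matrices positive definite. By Fact 1, for each $(a,d)$ there is a finitely supported measure $\nu_{ad}$ on $(0,\infty)$ with moments $m_0(a,d),\dots,m_r(a,d)$. Assign to $\{A=a,D=d\}$ the measure

$$
\prod_{t=a}^d(1+\theta w_t)\,\nu_{ad}(d\theta).
$$

By (2), the resulting finite measure gives mass $\mathrm{pr}^*(Y=y)$ to every $y\ne0$. After normalization, it has the required observed law and the prescribed array.

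By (C2), all matrices of the true array are positive definite. Every solution of (7) is a limit of convex combinations with the true array, and these have positive definite matrices. This proves the closure statement.

Small changes to $m_1(a,d)$ for $a<d$ can be offset in the equations by changing $m_1(t,t)$, and they preserve positive definiteness. Any increase of $m_0(a,d)$ also preserves it. ∎

### S4 Proof of Theorem 3

Given $n$, the observations are independent with law $\mathrm{pr}^*$, and $n\to\infty$ in probability. We may therefore treat $n$ as deterministic. The functions $\log q$, $h_1$ and $h_2$, and each of their derivatives in $\beta$, are bounded on compact sets of $\beta$.

*(a)* Suppose that $v^\top Vv=0$. Then $v^\top\sum_{f<s<l}y_sx_s$ is constant on each class having positive probability given $x$, for almost every $x$. The two-history classes of Section S2 and (C1) force $v=0$. Hence $V$ is positive definite.

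Write $\ell_c(\beta)=\sum_i\log q(Y^{(i)}\mid S_i;\beta)$. Concavity and a Taylor expansion give

$$
\sqrt n(\hat\beta-\beta_0)=V^{-1}n^{-1/2}\sum_iU_i+o_p(1).
$$

It follows that

$$
Z_n:=n^{-1/2}\sum_ie(S_i;\hat\beta,\psi_0)=n^{-1/2}\sum_i(e_i+B^\top V^{-1}U_i)+o_p(1).
$$

We have $E^*e=0$ by Theorem 1, and $E^*(U\mid S)=0$. Thus $Z_n\to\mathrm N(0,\tau^2+B^\top V^{-1}B)$. Part (a) follows from

$$
\sqrt n(\hat\psi-\psi_0)=Z_n\Big/\Big\{n^{-1}\sum_ih_2(S_i;\hat\beta)\Big\}.
$$

*(b)* Let $W(\beta)=2\{\ell_c(\beta)-\ell(\beta,\psi_0)\}\ge0$, so that

$$
R(\psi_0)=\inf_\beta\big[2\{\ell_c(\hat\beta)-\ell_c(\beta)\}+W(\beta)\big].
$$

Put $\beta=\hat\beta+u/\sqrt n$. Uniformly for bounded $u$, the first term is $u^\top Vu+o_p(1)$. Uniformly for bounded $(u,s)$,

$$
\sum_i\log\{1+sn^{-1/2}e(S_i;\beta,\psi_0)\}=s(Z_n+B^\top u)-s^2\tau^2/2+o_p(1).
$$

The left side is concave in $s$. With probability tending to one, it therefore has an interior maximizer $s=O_p(1)$. The weights $\omega_i=n^{-1}\{1+sn^{-1/2}e(S_i;\beta,\psi_0)\}^{-1}$ then satisfy the constraints and the Lagrange conditions. Consequently, uniformly for bounded $u$,

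$$
W(\beta)=(Z_n+B^\top u)^2/\tau^2+o_p(1).
$$

By concavity of $\ell_c$, the objective on $\|u\|\ge C$ is at least $\lambda_{\min}(V)C^2+o_p(1)$. At $u=0$ it is $O_p(1)$. The infimum can thus be localized, and

$$
R(\psi_0)=\min_u\left\{u^\top Vu+\frac{(Z_n+B^\top u)^2}{\tau^2}\right\}+o_p(1)=\frac{Z_n^2}{\tau^2+B^\top V^{-1}B}+o_p(1).
$$

*(c)* Consider the larger model in which (3) holds and the law of $S$ is free, with $\psi$ defined as $E^*h_1/E^*h_2$. Its tangent space is $L_0^2(S)\oplus\mathrm{span}(U)$, where $L^2_0(S)$ denotes the centered square-integrable functions of $S$. Along a path with score $s(S)+v^\top U$, the derivative of $\psi$ is

$$
\frac{E^*(es)+B^\top v}{E^*h_2}=E^*\left\{\frac{e+B^\top V^{-1}U}{E^*h_2}\,(s+v^\top U)\right\}.
$$

The influence function found in (a) is therefore the canonical gradient in the larger model. An estimator that is asymptotically linear in the canonical gradient is regular and efficient (van der Vaart, 1998, Lemma 25.23). It remains to show that model (1) has the same closed tangent space. We use a completeness argument, as Hahn (1997) did for panel models.

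Perturb $Q$ proportionally to $(1+\epsilon\delta)\,dQ$, with $\delta$ bounded. The score is $E^*(\delta\mid X,Y)-E^*\delta$, which is a function of $S$ by (2). If $s\in L_0^2(S)$ is orthogonal to all these scores, then

$$
E\{s(S)I(Y\ne0)\mid X,\theta,A,D\}=0\quad\text{almost surely}.
$$

By (2), for $Q$-almost every $(x,\theta,a,d)$,

$$
\sum_{k=1}^{d-a+1}\theta^{k-1}\sum_{a\le f\le l\le d}c(f,l,k)\,s(x,f,l,k)=0,
$$

where empty classes contribute zero. This polynomial has degree at most $d-a$, and by (C2) it has at least $d-a+1$ roots. Every inner sum therefore vanishes, for all $a\le d$. Induction on $d-a$ gives $c(a,d,k)s(x,a,d,k)=0$, so $s=0$.

These scores are thus dense in $L^2_0(S)$. Varying $\beta$ gives the score $U$ plus a bounded function of $S$, which supplies the remaining directions. ∎

### S5 Proof of Theorem 4

Write $\rho(a,d)$ for (9). These laws are exactly those of the form $u_av_d$ on $a\le d$ with positive factors. The model is therefore invariant under time reversal, up to the normalization of $w$. Moreover, $A$ and $D$ are independent given presence on any one occasion.

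Let $\gamma_t=\mathrm{pr}(A\le t\mid A\le t+1\le D)$. Reversal exchanges $\phi_t$ with $\gamma_{T-t}$, and $\lambda_t=\phi_t/\gamma_t$, as in Pradel (1996).

*(a)* Here $\psi_t=\phi_t$. Formula (6) identifies $w_2,\dots,w_{T-1}$ and $\phi_2,\dots,\phi_{T-2}$. Its reversal identifies $\gamma_2,\dots,\gamma_{T-2}$.

*(b)* Define

$$
J_k=\int\frac{\theta^k}{\prod_{t=1}^T(1+\theta w_t)}\,dG(\theta),\qquad \kappa=\frac{1-\phi_{T-1}}{\phi_{T-1}}.
$$

By (a), the following are identified up to the common factor $\mathrm{pr}(Y\neq0)$:

$$
\mu_k=w_1w_TM_k(1,T)\quad(k=2,3,4),\qquad \nu_k=w_1M_k(1,T-1)\quad(k=2,3).
$$

The corresponding classes are nonempty because $T\ge4$. Since $\rho(1,T-1)=\kappa\rho(1,T)$,

$$
M_k(1,T)=\rho(1,T)J_k,\qquad M_k(1,T-1)=\rho(1,T)\{J_k+\kappa(J_k+w_TJ_{k+1})\}.
$$

Hence

$$
\nu_k=\frac{1+\kappa}{w_T}\,\mu_k+\kappa\,\mu_{k+1},\qquad k=2,3.
$$

The determinant $\mu_2\mu_4-\mu_3^2$ of this system is positive when $G$ is not a point mass, by the Cauchy–Schwarz inequality. The system then identifies $\phi_{T-1}$ and $w_T$. Reversal identifies $\gamma_1$ and $w_1$.

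Next, by (1),

$$
\mathrm{pr}(Y_1=1,Y_2=0,D\ge2)=(w_1/w_2)\,\mathrm{pr}(Y_1=0,Y_2=1,A=1).
$$

Independence of $\theta$ and $(A,D)$ then gives

$$
\phi_1\,\mathrm{pr}^*(Y_1=1)=\mathrm{pr}^*(Y_1=Y_2=1)+\frac{w_1}{w_2}\big\{\gamma_1\,\mathrm{pr}^*(Y_2=1)-\mathrm{pr}^*(Y_1=Y_2=1)\big\}.
$$

This identifies $\phi_1$, and reversal identifies $\gamma_{T-1}$. All $\lambda_t$ follow. So does $\alpha$, because $\alpha_{t+1}/\alpha_1=(1-\gamma_t)\lambda_1\cdots\lambda_t$.

If $G$ is a point mass, multiply $\phi_{T-1}$ and $\alpha_T$ by a constant close to one. Divide the capture probability on occasion $T$ by the same constant, and renormalize $\alpha$. The observed law is unchanged, so $\phi_{T-1}$ is not identified.

*(c)* For $y\ne0$,

$$
\mathrm{pr}(Y=y)=w^y\sum_{a\le f,\ d\ge l}\rho(a,d)\int\frac{\theta^k\prod_{t\notin[a,d]}(1+\theta w_t)}{\prod_{t=1}^T(1+\theta w_t)}\,dG(\theta).
$$

Each numerator has degree at most $T$ and no constant term. The observed cell probabilities are therefore positive, smooth functions $P_\eta$ of

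$$
\eta=\big(\alpha,\ \phi,\ w,\ (J_k/J_2)_{1\le k\le T,\,k\ne2}\big),
$$

written in free coordinates.

The two Hankel matrices of $J_0,\dots,J_T$ are positive definite. By Fact 1, every nearby vector is the moment vector of a measure $\nu$ on $(0,\infty)$. For any nearby $w$, the choice $dG\propto\prod_t(1+\theta w_t)\,d\nu$ realizes its ratios. Hence $\eta_0$ is an interior parameter point.

Parts (a) and (b) express $(\alpha,\phi,w)$ as rational functions of the cell probabilities, with denominators nonzero at $P_{\eta_0}$. The classes $\mathcal C(1,T,k)$ then give $J_k/J_2$ for $k\ge3$. Finally, $J_1$ enters $\mathrm{pr}(F=L=1)$ linearly with coefficient $w_1\alpha_1>0$, which gives $J_1/J_2$.

There is thus a smooth map $\Psi$ with $\Psi(P_\eta)=\eta$ whenever $P_\eta$ is near $P_{\eta_0}$. This gives both full column rank and continuity of the inverse. Since $\partial\lambda_t/\partial\phi_t=1$, the gradient condition also holds, and Fact 2 applies. ∎

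### S6 Proof of Theorem 5

*(a)* Write $z=(p,a,d)$, and define

$$
s(z)=\mathrm{pr}(F<t,\ Y_t=1,\ D>t\mid z),\qquad P_y(z)=\mathrm{pr}(Y=y\mid z).
$$

Under (10), $p_t=p_{t+1}(u+vp_t)$. Hence $s(z)=E\{I(F<t)Y_{t+1}(u+vY_t)\mid z\}$, with both sides zero unless $a<t<d$. This gives

$$
\psi_t=\frac{E^*\{I(F<t)Y_{t+1}(u+vY_t)\}}{\mathrm{pr}^*(F<t,\ Y_t=1)}.
$$

For the converse, suppose first that $s$ is a linear combination of the $P_y$, $y\ne0$. Then $s(z)$ is a fixed multilinear polynomial evaluated at $\{p_jI(a\le j\le d)\}_{j=1}^T$. Let $u$ and $v$ be its coefficients for the index sets $\{t-1,t+1\}$ and $\{t-1,t,t+1\}$. The mixed difference

$$
s(p,t-1,t+1)-s(p,t-1,t)-s(p,t,t+1)+s(p,t,t)
$$

then equals $p_{t-1}p_{t+1}(u+vp_t)$. By the definition of $s$, it also equals $p_{t-1}p_t$. This is (10).

Now suppose that (10) fails, and let $Q$ have full support. Let $\delta$ be the residual of $s$ after projection in $L^2(Q)$ onto the span of the $P_y$, $y\ne0$. It is bounded and continuous, and the preceding paragraph shows that it is not identically zero. Therefore

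$$
E(\delta P_y)=0\quad(y\neq0),\qquad E(\delta s)=E(\delta^2)>0.
$$

For small $\epsilon$, the law proportional to $(1+\epsilon\delta)\,dQ$ has the same observed distribution as $Q$. Its survival rate is

$$
\psi_t+\epsilon\,E(\delta^2)/\mathrm{pr}(F<t,\ Y_t=1),
$$

so $\psi_t$ is not identified.

*(b)* By conditional independence,

$$
\mathrm{pr}(F<t,\ Y_t=1,\ Y_{t+1}=0,\ D>t\mid z)=\varrho\,\mathrm{pr}(F<t,\ Y_t=0,\ Y_{t+1}=1\mid z).
$$

The same identity holds with $L>t+1$ added to both events. Averaging the two identities gives

$$
\psi_t=\frac{\pi_{11}+\varrho'\pi_{01}}{\pi_{11}+\pi_{10}},\qquad \frac{\pi^+_{10}}{\pi^+_{01}}=\varrho'',
$$

where $\varrho'$ and $\varrho''$ are weighted averages of $\varrho$. Both lie in $[\varrho_0,\Gamma\varrho_0]$, so replacing $\varrho'$ by $\varrho''$ changes the numerator by a factor between $1/\Gamma$ and $\Gamma$.

In the time-effects model, $\varrho=w_t/w_{t+1}$ is constant, which gives (6). ∎
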